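\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}


\begin{document}

\title{No classification of smooth $\omega$-limit sets in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A nonempty compact set is an $\omega$-limit set of a continuous
  interval map exactly when it is nowhere dense or a finite union of
  nondegenerate intervals. Since this was proved in 1989, no
  corresponding description has been found for smooth maps. We show
  that there is none. For each $r=1,2,\dots,\infty$, the
  $\omega$-limit sets of $C^r$ interval maps form a complete analytic
  family, and therefore cannot be recognized by any Borel
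  criterion. This is already true among countable sets whose
  accumulation points form a single convergent sequence.
\end{abstract}

\section{Introduction}

The long term behavior of an orbit is recorded in its $\omega$-limit
set, and a basic problem in dynamics is to decide which sets can arise
in this way. For continuous maps of a compact interval, the answer is
due to Agronsky, Bruckner, Ceder, and Pearson~\cite{abcp}. A nonempty
compact set occurs if and only if it is nowhere dense or is a finite
union of nondegenerate intervals. Bruckner and Sm\'{\i}tal~\cite{bs92}
showed that every infinite nowhere dense compact set can be realized
by homoclinic orbits, and they later characterized the sets which
occur for maps of zero entropy~\cite{bs93}. The limit sets of a given
map are also well understood. They are organized by Blokh's spectral
decomposition~\cite{blokh}, and they form a closed family in the
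Hausdorff metric~\cite{bbhs}.

As soon as the map is required to be regular, metric obstructions
appear. For example, the set $\{0\}\cup\{2^{-n^2}:n\ge1\}$ is not an
$\omega$-limit set of a Lipschitz map. Such a map would fix $0$, and
the gaps are too large for nearby points of the set to move away from
$0$. Bruckner and Steele~\cite{bruckner:steele} proved that the
generic compact set is likewise excluded, and Steele~\cite{steele}
studied how far a metric characterization can be carried for Lipschitz
maps. To our knowledge, the problem of characterizing the
$\omega$-limit sets of $C^r$ maps has remained open for every $r\ge1$.
In this paper we settle it negatively.

The precise statement uses descriptive set theory, in the same way as
the anti-classification theorem of Foreman, Rudolph, and
Weiss~\cite{frw}. The criterion of~\cite{abcp} defines a Borel subset
of the space of compact sets. So does any criterion obtained from
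countably many tests on the positions and lengths of gaps, including
conditions on ratios, divided differences, or covering numbers. We
show that no criterion of this kind can succeed for smooth maps. A
non-Borel phenomenon for limit sets of a different type was found in
dimension two by Jackson, Mance, and Roth~\cite{jmr}.

Let $I$ be a compact interval. Let $\Omega^r$ be the family of all
$\omega$-limit sets of all $C^r$ maps of $I$ into itself, and let $A'$
denote the set of accumulation points of $A$. We prove two results.

\begin{theorem}[Smooth limit sets are not Borel]\label{T:main}
  Let $r\in\{1,2,\dots,\infty\}$. There is a continuous map
  $S\mapsto A_S$ from trees on $\N$ to countable compact subsets of
  $I$ such that $A_S''$ is a single point, and
  \[
    A_S\in\Omega^r \quad\Longleftrightarrow\quad
    S \text{ has an infinite branch.}
  \]
  The family $\Omega^r$ is complete analytic. In particular, it is not
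  Borel.
\end{theorem}

\begin{theorem}[Each derivative adds a non-Borel condition]\label{T:relative}
  For $1\le r<\infty$, there is no Borel family $\mathcal B$ with
  $\mathcal B\cap\Omega^{r-1}=\Omega^r$. There is also no Borel family
  $\mathcal B$ with
  $\mathcal B\cap\bigcap_{s<\infty}\Omega^s=\Omega^\infty$.
\end{theorem}

In particular, the families $\Omega^r$ decrease strictly, and there
are sets which are limit sets in every finite class of smoothness but
not in class $C^\infty$. Our method uses the continuity of the
derivative. It leaves open the cases of Lipschitz maps and of maps
which are merely differentiable.

Section~\ref{S:def} contains the definitions. The sets $A_S$ are built
in Section~\ref{S:sets}. In Section~\ref{S:homo} we use a branch of
$S$ to realize $A_S$ by homoclinic orbits. In Section~\ref{S:branch}
we recover a branch from an arbitrary smooth realization, and complete
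the proofs of both theorems.

\section{Basic definitions\label{S:def}}

An affine change of coordinates does not affect the statements, so we
take $I=[0,14]$. Let $\K$ be the space of nonempty compact subsets of
$I$ with the Hausdorff metric. We write $|B|$ for the Lebesgue measure
of $B$.

\begin{definition}[Limit sets]
  For a continuous map $f:I\to I$ and $x\in I$, the {\bf
  $\omega$-limit set} $\omega(x,f)$ is the set of limits of convergent
  subsequences of $(f^n(x))_{n\ge0}$.
\end{definition}

We need only the following two classical properties of these sets.

\begin{lemma}\label{L:basic}
  If $A=\omega(x,f)$, then $f(A)=A$, and no nonempty proper relatively
  clopen subset of $A$ is mapped into itself.
\end{lemma}

\begin{proof}
  The first statement follows from continuity and compactness. Suppose
  that $U$ is a subset as in the second statement, with
  $f(U)\subset U$. Choose disjoint neighborhoods $W$ of $U$ and $W'$
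  of $A\setminus U$ with $f(W)\cap W'=\emptyset$. The orbit of $x$
  eventually stays in $W\cup W'$. After a sufficiently late visit to
  $W$ it never returns to $W'$, which is a contradiction.
\end{proof}

\begin{definition}[Trees and analytic sets]
  A {\bf tree} is a nonempty set of finite sequences in
  $\N=\{0,1,\dots\}$ which is closed under taking initial segments.
  An {\bf infinite branch} is an infinite sequence all of whose finite
  initial segments lie in the tree. Trees form a compact metrizable
  space in the product topology.

  A subset of a Polish space is {\bf analytic} if it is the image of a
  Polish space under a Borel map. It is {\bf complete analytic} if, in
  addition, every analytic subset of a zero-dimensional Polish space
  is its preimage under a continuous map.
\end{definition}

The set of trees with an infinite branch is complete analytic, and a
complete analytic set is not Borel~\cite[Section 27.A]{kechris}.

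\begin{lemma}\label{L:analytic}
  The family $\Omega^r$ is an analytic subset of $\K$.
\end{lemma}

\begin{proof}
  In the Hausdorff metric,
  \[
    \omega(x,f)=\lim_{k\to\infty}\lim_{l\to\infty}
    \{f^k(x),\dots,f^{k+l}(x)\}.
  \]
  Thus $(x,f)\mapsto\omega(x,f)$ is a Borel map on the Polish space
  $I\times C^r(I,I)$, and $\Omega^r$ is its image.
\end{proof}

It is convenient to read a tree along binary sequences. Throughout,
$\beta=(\beta_1,\beta_2,\dots)$ is a sequence of zeros and ones, and
$\beta|n$ is the word formed by its first $n$ digits.

\begin{definition}[Weights]
  The {\bf code} of a sequence $(s_1,\dots,s_k)$ in $\N$ is the binary
  word $0^{s_1}1\cdots0^{s_k}1$. For a tree $S$ and a binary word $u$,
  the {\bf weight} $w_S(u)$ is the greatest length of an element of
  $S$ whose code is an initial segment of $u$.
\end{definition}

The weight of a word of length $n$ is at most $n$, and it is a locally
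constant function of $S$. The sequence $w_S(\beta|n)$ is nondecreasing
in $n$. Two elements of $S$ whose codes are initial segments of the
same $\beta$ are comparable. Therefore
\begin{equation}\label{E:branch}
  S\text{ has an infinite branch}\quad\Longleftrightarrow\quad
  w_S(\beta|n)\to\infty\text{ for some }\beta .
\end{equation}

\section{A family of countable sets\label{S:sets}}

Fix $r\in\{1,2,\dots,\infty\}$. The construction has three parts. The
{\em probe} $P$ is a sequence of close pairs of points. The {\em
tracks} are images of $P$, one for each binary sequence $\beta$. A
smooth local diffeomorphism which carries $P$ into the union of the
tracks will have to follow one track, and this will be possible only
if the weights along that track are unbounded. The {\em marker} $M$
will force every realization of $A_S$ to contain such a local
diffeomorphism.

We begin with the tracks. Coding a branch by the regularity of a
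function at a point is a classical device; compare Mazurkiewicz's
theorem on differentiable functions~\cite[Section 33.D]{kechris}.

For $n\ge1$, let $x_n=2^{-n}$ and $I_n=[x_{n+1},x_n]$. Let
$\theta(x)=e^{-1/x}$ for $x>0$ and $\theta(x)=0$ for $x\le0$. Define
\[
  \varphi_j(x)=\eta_j\,\theta(x)\,\theta\!\left(\tfrac32x_j-x\right),
  \qquad
  h_\beta=\sum_{j\ge1}\beta_j\varphi_j .
\]
We choose the constants $\eta_j>0$, and then a grid in each $I_n$, to
satisfy the following conditions.

\begin{enumerate}
\item[\bf C1] For all $j$, $\eta_{j+1}\le\eta_j/3$, and the
  derivatives of $\varphi_j$ of orders $0,\dots,j$ are bounded by
  $10^{-j}$.

\item[\bf C2] The interval $I_n$ is divided into equal parts of length
  $g_n$. The number of parts is a multiple of $4n$, and
  $g_n\le\frac1{30}\min_{I_n}\varphi_n$.
\end{enumerate}

By C1, $h_\beta$ is $C^\infty$, $|h_\beta'|\le1/9$, and
$0\le\varphi_{j+1}\le\varphi_j/3$. The function $\varphi_n$ is
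positive on $I_n$, so C2 can be satisfied. The point
$z_n=\frac74x_{n+1}$ is a grid point, and the points $z_n+lg_n$ with
$-1\le l\le n$ all lie in the upper half of $I_n$.

Fix a $C^\infty$ function $b:\R\to[0,1]$ supported in $(-1,1)$ with
$b(0)=1$. Fix $c\in(0,1]$ with $c\max|b'|\le1/9$. For a tree $S$, let
\begin{equation}\label{E:kappa}
  \kappa_n=\kappa_n(S,\beta)=
  \begin{cases}
    c\,g_n^{\,r}\big/\big(1+w_S(\beta|n)\big) & \text{if } r<\infty,\\[1mm]
    c\,g_n^{\,1+w_S(\beta|n)} & \text{if } r=\infty .
  \end{cases}
\end{equation}
In both cases $0<\kappa_n\le cg_n$. Define $G_{S,\beta}:\R\to\R$ by
\begin{equation}\label{E:G}
  G_{S,\beta}(x)=x+h_\beta(x)+
  \sum_{n\ge1}\kappa_n\,b\!\left(\frac{x-z_n}{g_n}\right).
\end{equation}

\begin{lemma}\label{L:G}
  The maps $G_{S,\beta}$ have the following properties.
  \begin{enumerate}
  \item[i.] $G_{S,\beta}$ is the identity on $(-\infty,0]$, and all
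    its difference quotients lie in $[7/9,11/9]$.
  \item[ii.] On $[x_{n+1},\infty)$, $G_{S,\beta}$ depends only on
    $\beta|(n+1)$ and on the weights $w_S(\beta|j)$, $j\le n$. For
    fixed $S$, its restriction to the upper half of $I_n$ depends only
    on $\beta|n$.
  \item[iii.] If $\beta|n\ne\beta'|n$, then
    $|G_{S,\beta}-G_{S,\beta'}|\ge14g_n$ on $I_n$.
  \item[iv.] If $1\le s<\infty$ and $\kappa_n/g_n^s\to0$, then
    $G_{S,\beta}$ is $C^s$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The terms of the sum in~(\ref{E:G}) have disjoint supports, and each
  has derivative at most $1/9$ in absolute value. This gives i. Part
  ii holds because $\varphi_j$ vanishes on $[\frac32x_j,\infty)$, and
  $\frac32x_{n+1}$ is the midpoint of $I_n$.

  For iii, let $j\le n$ be the first place at which $\beta$ and
  $\beta'$ differ. On $I_n$,
  \[
    |h_\beta-h_{\beta'}|\ge\varphi_j-\sum_{i>j}\varphi_i
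    \ge\tfrac12\varphi_j\ge\tfrac12\varphi_n\ge15g_n,
  \]
  while the sum in~(\ref{E:G}) takes values in $[0,g_n]$.

  For iv, the sum is smooth away from $0$ and vanishes for $x\le0$. On
  $I_n$, its derivative of order $l\le s$ is bounded by
  $\kappa_ng_n^{-l}\max|b^{(l)}|$, which tends to zero. Hence the sum
  is $C^s$ at $0$ as well.
\end{proof}

We next define the probe. List all the grid points as
$\frac12=t_1>t_2>\cdots$. Each $t_i$ will be paired with a point
$t_i+\delta_i$. Call any point $G_{S,\beta}(t_i)$ a {\bf center} of
index $i$, and any point $G_{S,\beta}(t_i+\delta_i)$ a {\bf companion}
of index $i$. By Lemma~\ref{L:G}(ii), there are only finitely many
centers and companions of each index, even when $S$ and $\beta$ both
vary. We can therefore choose the numbers $\delta_i>0$ inductively,
and independently of $S$, as follows.

\begin{enumerate}
\item[\bf C3] $\delta_i\le g_n^{\,n}$ whenever $t_i\in I_n$, and
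  $\delta_{i+1}\le\delta_i/20$.

\item[\bf C4] Let $Y_i$ be the finite set consisting of all centers of
  index $l$ with $t_l\ge t_i/4$, and all companions of index $l<i$.
  Distinct points of $Y_i$ are at least $10\delta_i$ apart.
\end{enumerate}

\begin{definition}[Probe and tracks]
  Let
  \[
    P=\{0\}\cup\{t_i,\ t_i+\delta_i:i\ge1\},\qquad
    J_S=\bigcup_\beta G_{S,\beta}(P),\qquad
    J^*=\bigcup_S J_S .
  \]
\end{definition}

These are countable compact subsets of $[0,11/16]$, and each has $0$
as its only accumulation point. The next lemma says that the distance
between the two points of a pair identifies its index.

\begin{lemma}\label{L:pair}
  Let $a,a'\in J_S$ satisfy $a,a'\ge t_i/2$ and
  $\delta_i/2\le|a-a'|\le2\delta_i$. Then
  $|a-G_{S,\beta}(t_i)|\le4\delta_i$ for some $\beta$.
\end{lemma}

\begin{proof}
  If $a$ or $a'$ equals $G_{S,\beta}(t_i+\delta_i)$ for some $\beta$,
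  then $a$ is within $2\delta_i+\frac{11}9\delta_i$ of
  $G_{S,\beta}(t_i)$, and we are done. Suppose this is not the case.

  By C2 and C3, $\delta_l\le t_l/4$, so a center or companion of index
  $l$ is less than $2t_l$. Thus the indices $l$ of $a$ and $a'$
  satisfy $t_l\ge t_i/4$. Each of these two points is therefore either
  in $Y_i$ or a companion of index $l>i$. In the latter case it is
  within $2\delta_{i+1}\le\delta_i/10$ of its center, which is in
  $Y_i$. By C4, $|a-a'|$ is at most $\delta_i/5$ or at least
  $9\delta_i$. This contradicts the hypothesis.
\end{proof}

We now describe how the pieces are placed in $I$. For compact sets
$X\subset[-5/8,0]$ and $Y\subset[0,11/16]$, let
\begin{align*}
  D(X,Y)&=\big(6+(X\cup P)\big)\cup(8+Y),\\
  E(X,Y)&=12+(X\cup Y),\\
  A(X,Y)&=\{0\}\cup E(X,Y)\cup\bigcup_{m\ge0}2^{-m}D(X,Y).
\end{align*}
The sets in the last line lie in pairwise disjoint intervals, and
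$A(X,Y)$ is compact.

The marker is made of very fine finite nets. Let
\[
  \ell_n=2^{-n^2-2},\qquad H_n=[-2^{-n}-\ell_n,\,-2^{-n}].
\]
We choose inductively a set $M_n$ of $N_n+1$ equally spaced points in
$H_n$, including both endpoints. Its spacing is
$\epsilon_n=\ell_n/N_n$. Suppose that $M_1,\dots,M_{n-1}$ have been
chosen. For $1\le k\le n$, let
\[
  X_n=\{0\}\cup\bigcup_{l<n}M_l\cup\bigcup_{l>n}H_l,\qquad
  B_{n,k}=A(X_n,J^*)\cup\bigcup_{m\ge k}2^{-m}(6+H_n).
\]
The set $B_{n,k}$ is compact. Since
$\sum_{l>n}\ell_l\le4^{-n}\ell_n$, we have
\[
  |B_{n,k}|\le(3\cdot4^{-n}+2^{1-k})\,\ell_n<(2/n+2^{1-k})\,\ell_n .
\]
The measure of the $\epsilon$-neighborhood of a compact set decreases
to the measure of the set as $\epsilon\to0$. Thus we can take $N_n$ so
large that the following holds.

\begin{enumerate}
\item[\bf C5] For $1\le k\le n$, the $\epsilon_n$-neighborhood of
  $B_{n,k}$ has measure at most $(2/n+2^{1-k})\,\ell_n$.
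\end{enumerate}

\begin{definition}[The sets $A_S$]
  The {\bf marker} is $M=\{0\}\cup\bigcup_{n\ge1}M_n$. We define
  $D_S=D(M,J_S)$, $E_S=E(M,J_S)$, and $A_S=A(M,J_S)$.
\end{definition}

\begin{lemma}\label{L:continuous}
  The set $A_S$ is countable and compact, $A_S''=\{0\}$, and the map
  $S\mapsto A_S$ is continuous.
\end{lemma}

\begin{proof}
  Each of $M$, $P$, and $J_S$ is countable and accumulates only at
  $0$. Hence
  \[
    A_S'=\{0,12\}\cup\{6\cdot2^{-m},\ 8\cdot2^{-m}:m\ge0\},
  \]
  which gives the first two statements. Suppose that $S$ and $T$
  assign the same weight to every word of length at most $n$. Then
  $G_{S,\beta}=G_{T,\beta}$ on $[x_{n+1},\infty)$, and both maps send
  $[0,x_{n+1}]$ into $[0,x_n]$. Thus $J_S$ and $J_T$ are within
  Hausdorff distance $x_n$, and so are $A_S$ and $A_T$. Continuity
  follows, since the weights are locally constant.
\end{proof}

\section{Limit sets from homoclinic orbits\label{S:homo}}

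In this section we realize $A_S$ as a union of orbits homoclinic to a
repelling fixed point, following the idea of~\cite{bs92}. Each of
these orbits has a neighborhood which is folded back onto the side of
the fixed point from which the orbit departed. This is the
non-crossing situation of Sander and Yorke~\cite{sander:yorke}, who
use the resulting covering to find periodic points. We use it to pass
from one homoclinic orbit to the next.

\begin{theorem}[Smooth tracks give limit sets]\label{T:realize}
  Let $0\le s\le\infty$. If $G_{S,\beta}$ is $C^s$ for some $\beta$,
  then $A_S\in\Omega^s$.
\end{theorem}

\begin{proof}
  Choose a $C^\infty$ function $\chi:\R\to[0,1]$ whose zero set is
  exactly $E_S$. Define
  \[
    f(x)=
    \begin{cases}
      2x & \text{on } [0,\,4.4],\\
      12+G_{S,\beta}(x-6) & \text{on } [5.2,\,6.8],\\
      x+4 & \text{on } [7.9,\,8.8],\\
      \chi(x) & \text{on } [11,\,13].
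    \end{cases}
  \]
  Each formula takes values in $I$ on a slightly larger interval.
  Multiplying by cutoff functions, we extend $f$ to a $C^s$ map of $I$
  into itself.

  For $m\ge1$, $f$ maps $2^{-m}D_S$ onto $2^{-m+1}D_S$. It sends $6+M$
  onto $12+M$, sends $6+P$ into $12+J_S$, and sends $8+J_S$ onto
  $12+J_S$. Thus $f(D_S)=E_S$. Finally, $f(E_S)=\{0\}$. It follows
  that $A_S$ is the union of the homoclinic orbits
  \[
    \dots,\ 2^{-2}a,\ 2^{-1}a,\ a,\ f(a),\ 0,\qquad a\in D_S .
  \]

  Let $a_1,a_2,\dots$ be a sequence in which every point of $D_S$
  occurs infinitely often. Choose a small closed interval $W_i$ around
  $a_i$, contained in $[5.2,6.8]$ or in $[7.9,8.8]$, such that
  $f(W_i)\subset[11,13]$ and both $W_i$ and $f(W_i)$ have length less
  than $1/i$. The interval $f(W_i)$ is nondegenerate and meets the
  countable set $E_S$. Therefore $f^2(W_i)=[0,\rho_i]$ for some
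  $\rho_i>0$.

  Choose integers $m_i\ge i$ so that $V_i=2^{-m_i}W_i$ is contained in
  $[0,\rho_{i-1}]$ for $i\ge2$. Then
  \[
    f^{m_i+2}(V_i)=[0,\rho_i]\supset V_{i+1}.
  \]
  By compactness, there is a point $x\in V_1$ whose orbit lies in
  $V_i$ at time $\sum_{j<i}(m_j+2)$ for every $i$. From that time
  until it reaches $V_{i+1}$, the orbit follows the points
  $2^{-m_i}a_i,\dots,a_i,f(a_i)$ with error less than $1/i$. Hence
  $\omega(x,f)\subset A_S$. Since $m_i\to\infty$ and every point of
  $D_S$ is used infinitely often, $\omega(x,f)$ contains every point
  of every one of the homoclinic orbits. Thus $\omega(x,f)=A_S$.
\end{proof}

\section{Branches from limit sets\label{S:branch}}

We now prove the converse. A map which has $A_S$ as a limit set need
not resemble the map of Theorem~\ref{T:realize}. We use only the
following hypothesis, which holds for any such $C^r$ map by
Lemma~\ref{L:basic}.

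\begin{enumerate}
\item[\bf H] The function $f:I\to\R$ is $C^r$, $f(A_S)=A_S$, and no
  nonempty proper relatively clopen subset of $A_S$ is mapped into
  itself.
\end{enumerate}

The first step is to show that the marker in $E_S$ can only be covered
with the help of another copy of the marker.

\begin{theorem}[The marker forces a local diffeomorphism]\label{T:marker}
  Assume H. There is $m\ge0$ such that the function
  \[
    F(x)=f\big(2^{-m}(6+x)\big)-12
  \]
  satisfies $F(0)=0$ and $F'(0)=1$. Furthermore, $F$ maps all
  sufficiently small points of $P$ into $J_S$.
\end{theorem}

\begin{proof}
  Let $L\ge1$ be a Lipschitz constant for $f$. Fix $k$ with
  $2^{1-k}<1/(2L)$, and let $n>\max(k,4L)$.

  We claim that $12+M_n$ is not contained in $f(B_{n,k})$. Otherwise
  we could choose preimages in $B_{n,k}$ of its $N_n+1$ points, and
  these preimages would be at least $\epsilon_n/L$ apart. The open
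  intervals of length $\epsilon_n/L$ centered at them would be
  disjoint and contained in the $\epsilon_n$-neighborhood of
  $B_{n,k}$. Their total length is greater than $\ell_n/L$, whereas
  $2/n+2^{1-k}<1/L$. This contradicts C5.

  Since $f(A_S)=A_S$, some point of $12+M_n$ has a preimage in
  \[
    A_S\setminus B_{n,k}\subset
    (12+M_n)\cup\bigcup_{0\le m<k}2^{-m}(6+M_n).
  \]
  For large $n$, this preimage cannot lie in $12+M_n$. Indeed,
  $f(12+M_n)$ has diameter at most $L\ell_n$, and $12+M_n$ is at
  distance at least $2^{-n-2}>L\ell_n$ from the rest of $A_S$. If
  $f(12+M_n)$ met $12+M_n$, it would be contained in it, contrary to
  H.

  Thus there is a single $m<k$ such that, for infinitely many $n$, the
  corresponding function $F$ sends a point $a_n\in M_n$ into $M_n$.
  Both $a_n$ and $F(a_n)$ lie in $H_n$. Therefore they tend to $0$ and
  their ratio tends to $1$. This gives $F(0)=0$ and $F'(0)=1$.

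  For a small positive $x\in P$, the number $F(x)$ is small and
  positive, and $12+F(x)\in A_S$. Hence $F(x)\in J_S$.
\end{proof}

The second step is to show that $F$ cannot change tracks.

\begin{theorem}[The probe follows one track]\label{T:track}
  Assume H, and let $F$ be as in Theorem~\ref{T:marker}. There is a
  sequence $\beta$ such that, for all large $n$ and all grid points
  $t$ in the upper half of $I_n$,
  \[
    |F(t)-G_{S,\beta}(t)|\le4g_n^{\,n}.
  \]
\end{theorem}

\begin{proof}
  Since $F$ is $C^1$, we have $1/2\le F'\le2$ near $0$. For all large
  $i$, Lemma~\ref{L:pair} therefore applies to $a=F(t_i)$ and
  $a'=F(t_i+\delta_i)$. It gives a binary sequence $\beta^i$ with
  \begin{equation}\label{E:near}
    |F(t_i)-G_{S,\beta^i}(t_i)|\le4\delta_i .
  \end{equation}

  Let $n$ be large, and let $t_i$ and $t_{i+1}$ be consecutive grid
  points of $I_n$. Write $G=G_{S,\beta^i}$ and
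  $\tilde G=G_{S,\beta^{i+1}}$. By~(\ref{E:near}), C3, and
  Lemma~\ref{L:G}(i),
  \begin{align*}
    |G(t_i)-\tilde G(t_i)|
    &\le 4\delta_i+|F(t_i)-F(t_{i+1})|+4\delta_{i+1}
       +|\tilde G(t_{i+1})-\tilde G(t_i)|\\
    &\le 4g_n+2g_n+4g_n+2g_n=12g_n .
  \end{align*}
  Lemma~\ref{L:G}(iii) now shows that $\beta^i|n=\beta^{i+1}|n$. Thus
  the word $u_n=\beta^i|n$ is the same for all grid points $t_i$ of
  $I_n$.

  The intervals $I_n$ and $I_{n+1}$ share the grid point $x_{n+1}$, so
  $u_{n+1}$ extends $u_n$. Let $\beta$ be the sequence with
  $\beta|n=u_n$ for all large $n$. By Lemma~\ref{L:G}(ii),
  $G_{S,\beta^i}=G_{S,\beta}$ on the upper half of $I_n$ whenever
  $t_i\in I_n$. The conclusion follows from~(\ref{E:near}) and C3.
\end{proof}

It remains to compare the smoothness of $F$ with the bumps on this
track.

\begin{theorem}[Smoothness forces a branch]\label{T:branch}
  If H holds, then $S$ has an infinite branch.
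\end{theorem}

\begin{proof}
  Take $F$ and $\beta$ from Theorems~\ref{T:marker} and~\ref{T:track}.
  The function
  \[
    R(x)=F(x)-x-h_\beta(x)
  \]
  is $C^r$ near $0$. The $n$th bump in~(\ref{E:G}) equals $\kappa_n$
  at $z_n$ and vanishes at every other grid point. Hence, for large
  $n$,
  \begin{equation}\label{E:R}
    |R(z_n)-\kappa_n|\le4g_n^{\,n},\qquad
    |R(z_n+lg_n)|\le4g_n^{\,n}\quad(1\le l\le n).
  \end{equation}

  Fix a finite $s$ with $1\le s\le r$, and consider the finite
  difference
  \[
    \Delta_n(y)=g_n^{-s}\sum_{l=0}^s(-1)^{s-l}\binom sl R(y+lg_n).
  \]
  By the mean value theorem for finite differences,
  $\Delta_n(y)=R^{(s)}(\xi)$ for some $\xi\in[y,y+sg_n]$. Since
  $R^{(s)}$ is continuous, $\Delta_n(z_n)$ and $\Delta_n(z_n+g_n)$
  both converge to $R^{(s)}(0)$. On the other hand, (\ref{E:R}) gives
  \[
    \Delta_n(z_n)=(-1)^s\kappa_n/g_n^s+O(g_n^{\,n-s}),\qquad
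    \Delta_n(z_n+g_n)=O(g_n^{\,n-s}).
  \]
  Therefore $\kappa_n/g_n^s\to0$.

  Suppose that $w_S(\beta|n)$ is bounded, so that it is eventually
  equal to a constant $w$. If $r$ is finite, take $s=r$.
  By~(\ref{E:kappa}), $\kappa_n/g_n^s$ is eventually $c/(1+w)$. If
  $r=\infty$, take $s=1+w$. Then $\kappa_n/g_n^s$ is eventually $c$.
  In both cases we have a contradiction. Thus
  $w_S(\beta|n)\to\infty$, and~(\ref{E:branch}) gives an infinite
  branch.
\end{proof}

The two theorems of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{T:main}]
  By Lemma~\ref{L:continuous}, the map $S\mapsto A_S$ is continuous
  and its values have the stated form. If $S$ has an infinite branch,
  choose $\beta$ with $w_S(\beta|n)\to\infty$. By~(\ref{E:kappa}),
  $\kappa_n/g_n^s\to0$ for every finite $s\le r$. Thus $G_{S,\beta}$
  is $C^r$ by Lemma~\ref{L:G}(iv), and $A_S\in\Omega^r$ by
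  Theorem~\ref{T:realize}. Conversely, if $A_S\in\Omega^r$, then H
  holds for some $f$ by Lemma~\ref{L:basic}, and $S$ has an infinite
  branch by Theorem~\ref{T:branch}.

  The complete analytic set of trees with an infinite branch is
  therefore a continuous preimage of $\Omega^r$. Since $\Omega^r$ is
  analytic by Lemma~\ref{L:analytic}, it is complete analytic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:relative}]
  Let $r$ be finite. For every $S$ and $\beta$ we have
  $\kappa_n\le cg_n^r$, so $G_{S,\beta}$ is $C^{r-1}$ by
  Lemma~\ref{L:G}. Hence $A_S\in\Omega^{r-1}$ for all $S$. If
  $\mathcal B$ were Borel with $\mathcal B\cap\Omega^{r-1}=\Omega^r$,
  then the trees with an infinite branch would form the Borel set
  $\{S:A_S\in\mathcal B\}$. This is impossible.

  Now let $r=\infty$. Fix a tree $S_0$ which has elements of every
  length but no infinite branch, such as the tree consisting of the
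  empty sequence and all $(s_1,\dots,s_k)$ with $k\le s_1+1$. The tree
  $T=S\cup S_0$ depends continuously on $S$, and it has an infinite
  branch exactly when $S$ does. For each finite $s\ge1$, there is
  $\beta$ with $w_T(\beta|n)\ge s$ for all large $n$. For this
  $\beta$ we have $\kappa_n/g_n^s\le cg_n\to0$, so $A_T\in\Omega^s$.
  Thus $A_T\in\bigcap_{s<\infty}\Omega^s$ for every $S$, and we
  conclude as before.
\end{proof}

\begin{remark}
  The same conclusion holds for $C^r$ self-maps of the cube $I^d$.
  Consider the sets $A_S\times\{0\}^{d-1}$. A realization $f$ on $I$
  gives the realization $(f(x_1),0,\dots,0)$ on the cube. Conversely,
  the first coordinate of any realization on the cube, restricted to
  the first axis, satisfies H.
\end{remark}

\begin{flushleft}
\footnotesize

{\bf AMS Subject Classification: 37E05, 37B20, 03E15, 26A18.}
\end{flushleft}

\end{document}
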